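# The kernel and the cokernel of the overconvergent Eichler–Shimura morphism for Siegel modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two results on the overconvergent Eichler–Shimura morphism of Diao–Rosso–Wu, in every genus and for every finite slope. First, its cokernel on cusp forms of slope $\le h$ is killed by an explicit square-free product of linear functions of the weight, and we describe the cokernel along each of the resulting hyperplanes. Secondly, away from these hyperplanes we compute overconvergent cohomology by higher Coleman theory. At regular weights it splits canonically, in families, into $2^g$ summands, and this determines the kernel.

## 1. Introduction

The Eichler–Shimura isomorphism expresses the cohomology of a modular curve in terms of modular forms. Faltings found its $p$-adic counterpart. Faltings and Chai [FC] extended it to the Siegel modular variety $X$ of genus $g$, whose cohomology breaks up into $2^g$ coherent cohomology groups. The variation with the weight was first studied for modular curves by Andreatta–Iovita–Stevens [AIS], and for Shimura curves by Chojecki–Hansen–Johansson [CHJ].

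Put $d=g(g+1)/2$. For a family of weights $\kappa$, Diao–Rosso–Wu [DRW] construct morphisms
$$\mathrm{ES}_\kappa:\mathbf H^d(D_\kappa)\to M^{\kappa+g+1}(-d),\qquad \mathrm{ES}^{\rm cusp}_\kappa:\mathbf H^d_c(D_\kappa)\to S^{\kappa+g+1}(-d).$$
The sources are cohomology groups of $X$ with values in analytic distributions, with scalars extended to $\mathbf C_p$. The targets are spaces of overconvergent Siegel modular forms and cusp forms. They prove surjectivity in small slope at dominant algebraic weights. They leave open the cokernel in general, the kernel, and the existence of a filtration described by the higher Coleman theory of Boxer–Pilloni [BP]. We treat these three questions.

### 1.1. The cokernel

Let $(R,\kappa)$ be an affinoid weight and let $h\in\mathbf Q_{\ge0}$. Define
$$\Delta_h(\kappa)=\prod_{\alpha>0}\ \prod_{1\le n\le h/\mathrm{ht}(\alpha)}\big(\langle\kappa+\rho,\alpha^\vee\rangle-n\big)\in R,$$
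where $\alpha$ runs over the positive roots of $\mathrm{GSp}_{2g}$. Put $\lambda_i=\kappa_i+g+1-i$, and use the same symbol for its derivative. The pairings above are $\lambda_i-\lambda_j$ and $\lambda_i+\lambda_j$ for $i<j$, and $\lambda_i$. The corresponding heights are $j-i$, $2g+1-i-j$ and $2g+1-2i$.

We call $(R,\kappa)$ *adapted to $h$* if the relevant slope decompositions exist (Definition 4.2.1). Every point of weight space is adapted to every $h$, and so is a small enough neighbourhood of it.

**Theorem 1.1.1.** *Let $(R,\kappa)$ be adapted to $h$. Then $\Delta_h(\kappa)$ kills the cokernel of*
$$\mathrm{ES}^{\rm cusp}_\kappa:\mathbf H^d_c(D_\kappa)^{\le h}\to S^{\kappa+g+1,\le h}(-d).$$
*It also kills $\mathbf H^i_c(D_\kappa)^{\le h}$ for all $i>d$.*

Thus $\mathrm{ES}^{\rm cusp}_\kappa$ is surjective in slope $<1$ at every weight. It is surjective in all finite slopes if no $\langle\kappa+\rho,\alpha^\vee\rangle$ is a positive integer.

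### 1.2. The overconvergent Eichler–Shimura decomposition

The higher Coleman theories are indexed by the subsets $I\subset\{1,\dots,g\}$. Put $\ell(I)=\sum_{i\in I}(g+1-i)$. We write $\mathbf M^j_{I,?}(\kappa)$ for the $j$-th higher Coleman cohomology group attached to $I$, with Tate twist $-d+\sum_{i\in I}\lambda_i$ (§3.4). The subscript $?$ is empty or $c$, and $c$ indicates the cuspidal version. For $I=\emptyset$ and $j=0$ these are the targets of the two morphisms above.

**Theorem 1.2.1.** *Let $(R,\kappa)$ be adapted to $h$, and suppose that $\Delta_h(\kappa)\in R^\times$.*

(i) *There is a Hecke- and Galois-equivariant spectral sequence*
$$E_1^{a,b}=\bigoplus_{\ell(I)=a}\mathbf M^{2a+b-d}_{I,?}(\kappa)^{\le h}\ \Longrightarrow\ \mathbf H^{a+b}_?(D_\kappa)^{\le h}.$$
*Its edge map in degree $d$ is the overconvergent Eichler–Shimura morphism.*

(ii) *If $\lambda_i+\lambda_j\in R^\times$ for all $i\le j$, then both $\mathrm{ES}_\kappa$ and $\mathrm{ES}_\kappa^{\rm cusp}$ have canonical equivariant sections in slope $\le h$.*

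(iii) *If also $\lambda_i-\lambda_j\in R^\times$ for all $i<j$, then in every degree $n$ there is a canonical equivariant decomposition*
$$\mathbf H^n_?(D_\kappa)^{\le h}\cong\bigoplus_{I}\mathbf M^{\,n-d+\ell(I)}_{I,?}(\kappa)^{\le h}.$$
*For $n=d$, the summands with $I\neq\emptyset$ form the kernel of the Eichler–Shimura morphism.*

Both theorems come from a statement that holds at all weights without exception (Theorem 5.1.2). It concerns cohomology with values in analytic functions instead of distributions, and has explicit correction terms along the hyperplanes.

For $g=1$, surjectivity away from an explicit set of weights is due to Andreatta–Iovita [AI], and the second summand was interpolated by Rodríguez Camargo [RC1]. For $g=2$, the decomposition is obtained in [DRW2] near suitable classical points of the eigenvariety. Zhao [Zh] constructs the analogue of $\mathrm{ES}_\kappa$ for certain unitary groups.

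The closest work is that of Boxer–Calegari–Gee–Pilloni [BCGP, §4], which builds on Pan [Pan] and Rodríguez Camargo [RC2]. It relates completed cohomology to higher Coleman theory at a fixed non-Liouville weight. We take two ideas from these authors: local contributions are governed by the cohomology of a nilpotent Lie algebra, and they are separated by the horizontal action of the centre of an enveloping algebra. Here these ideas are combined with a truncation according to the slope. The truncation allows families, removes the Liouville condition and produces $\Delta_h$.

### 1.3. The exceptional hyperplanes

One would like these theorems with no exceptional weights. The next result identifies the obstruction. For a positive root $\alpha$, let $I(\alpha)$ be $\emptyset$, $\{i,j\}$ or $\{i\}$, according as $\langle\kappa+\rho,\alpha^\vee\rangle$ is $\lambda_i-\lambda_j$, $\lambda_i+\lambda_j$ or $\lambda_i$.

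**Theorem 1.3.1.** *Let $R$ be a finite extension of $\mathbf Q_p$. Suppose that $\langle\kappa+\rho,\alpha^\vee\rangle=n\in\mathbf Z_{>0}$, and that $\langle\kappa,\gamma^\vee\rangle\notin\mathbf Z$ for all other positive roots $\gamma$. Put $\kappa'=\kappa-n\alpha$ and $I=I(\alpha)$, and suppose that $h'=h-n\,\mathrm{ht}(\alpha)\ge0$.*

(i) *There is an exact sequence*
$$0\to\operatorname{coker}(\mathrm{ES}_\kappa^{\rm cusp})^{\le h}\to\mathbf M_{I,c}^{\ell(I)}(\kappa')^{\le h'}\to\mathbf H_c^{d+1}(D_\kappa)^{\le h}.$$

(ii) *Let $\mathfrak q$ be a maximal ideal of the unramified Hecke algebra over $R$. Suppose that $H_c^d(X,D_{\kappa'})^{\le h'}_{\mathfrak q}$ is irreducible under the joint action of $\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$ and the tame Hecke operators, and that its $2^g$ summands in Theorem 1.2.1(iii) are non-zero. Then the last term in (i) vanishes at $\mathfrak q$. In particular $\mathrm{ES}^{\rm cusp}_\kappa$ is not surjective in slope $\le h$.*

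Take $h'=0$. Then a factor of $\Delta_h$ is needed in Theorem 1.1.1, from exactly the slope at which it first appears, as soon as the middle term contains an ordinary class. Every component of weight space contains weights $\kappa'$ as above. So a single Hida family with all $2^g$ summands non-zero makes every factor necessary.

We do not construct such Hida families here. We also leave open the surjectivity of the non-cuspidal morphism when some $\lambda_i+\lambda_j$ vanishes.

### 1.4. Plan of the paper

Section 2 introduces the groups and the strata of the flag variety. Section 3 compares pro-Kummer étale cohomology with Koszul complexes of automorphic sheaves. Section 4 studies the coefficient modules. Theorems 1.1.1 and 1.2.1 are proved in §5, and Theorem 1.3.1 in §6.

### Conventions and notations

- As in [DRW], $p$ is odd and a neat principal tame level is fixed. We do not assume $p>2g$.
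- Gothic letters denote Lie algebras. We write $\mathrm{Kos}(\mathfrak a,V)=V\otimes\bigwedge^\bullet\mathfrak a^*$ for the complex computing $H^*(\mathfrak a,V)$, and $Z(\mathfrak a)$ for the centre of the enveloping algebra.
- "Equivariant" refers to the tame Hecke operators, the $U_{p,i}$ and $\mathrm{Gal}(\overline{\mathbf Q}_p/\mathbf Q_p)$. Slopes refer to $U_p=\prod U_{p,i}$. We define the operators at $p$ only for $U_p$; the formulas for $U_{p,i}$ are the same.

## 2. Groups, slopes and the flag variety

This section fixes notation and recalls the dynamics of $U_p$ on the flag variety.

### 2.1. Algebraic and analytic groups

Let $G=\mathrm{GSp}_{2g}$ be realised as in [DRW]. Let $T$ be the diagonal torus and $W$ the Weyl group. Let $B=TN$ and $\bar B=T\bar N$ be the upper and lower triangular Borel subgroups, and let $P=MU\supset\bar B$ be the Siegel parabolic. Write $\Phi^+$ for the roots of $N$ and $Q^+$ for the monoid they generate. The element $t=\prod_i\mathbf u_{p,i}$ defining $U_p$ satisfies $\alpha(t)=p^{-\mathrm{ht}\,\alpha}$.

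Let $w_I\in W$ exchange $i$ and $2g+1-i$ for each $i\in I$. Put $P_I=w_I^{-1}Pw_I=M_IU_I$ and $N_I=N\cap M_I$. Define
$$\Psi_I=\{\alpha\in\Phi^+:-\alpha\text{ is a root of }\mathfrak u_I\},\qquad\delta_I=\sum_{\alpha\in\Psi_I}\alpha .$$
Then $\#\Psi_I=d-\ell(I)$. The algebra $\mathfrak v_I=\mathfrak n_I\oplus\mathfrak u_I$ is the nilradical of a Borel subalgebra, and its negative roots are $-\Psi_I$.

For rational $s>0$, let $\mathcal G_s$ be the affinoid group of elements congruent to $1$ modulo $p^s$, and put $\mathcal K_s=T(\mathbf Z_p)\mathcal G_s$. Let $\mathcal N$ and $\mathcal N_I$ be the unit polydiscs in $N$ and $N_I$.

An *affinoid weight* is a reduced affinoid $\mathbf Q_p$-algebra $R$ with a continuous character $\kappa:T(\mathbf Z_p)\to R^\times$. The weights of [DRW] are those that factor through the first $g$ entries. The others differ from these by a character of the similitude, which only twists everything.

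Fix an integer $r\ge3$ such that $\kappa$ is analytic on $T\cap\mathcal K_{r-1}$, and put $\mathcal K=\mathcal K_r$. Let $\mathrm{Iw}^+$ be the strict Iwahori subgroup. We work at the level
$$K=t^m\,\mathrm{Iw}^+t^{-m}\cap t^{-m}\,\mathrm{Iw}^+t^{m}\subset\mathcal K_{r+1},\qquad m\gg0.$$

Let $A_\kappa$ be the module of $R$-valued analytic functions $F$ on the group $\mathcal K_{r-1}\mathcal N$ such that $F(bx)=\kappa(b)F(x)$ for $b\in\bar B\cap\mathcal K_{r-1}$. The group acts by right translation. Restriction identifies $A_\kappa$ with $\mathcal O(\mathcal N)\widehat\otimes R$, and we set $(tF)(n)=F(t^{-1}nt)$.

A monomial has weight $\kappa-\beta$ for some $\beta\in Q^+$, and $t$ multiplies it by $p^{\mathrm{ht}\,\beta}$. The polynomials form the dual Verma module $M^\vee(\kappa)$. We define $A^I_\kappa\cong\mathcal O(\mathcal N_I)\widehat\otimes R$ in the same way for $M_I$.

### 2.2. Slopes

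We work over $R$ or $R\widehat\otimes\mathbf C_p$. Let $\mathcal Q_h$ be the set of polynomials $1+a_1X+\dots+a_nX^n$ with $|a_i|_{\sup}\le p^{ih}$.

A *slope $\le h$ decomposition* of a module $H$ is a $U_p$-stable splitting $H=H^{\le h}\oplus H'$ with two properties. The module $H^{\le h}$ is finitely generated and killed by $Q(U_p)$ for some $Q\in\mathcal Q_h$. For every $Q\in\mathcal Q_h$, the operator $Q(U_p)$ is bijective on $H'$.

Such decompositions are unique and functorial, and $H\mapsto H^{\le h}$ is exact. In a long exact sequence, they exist for one of the three families of terms if they exist for the other two [AS, §4.1].

We say that $H$ *has slopes $\ge a$* if $Q(U_p)$ is bijective on $H$ for all $Q\in\mathcal Q_h$ and all $h<a$. An *isogeny* is a $U_p$-equivariant map whose kernel and cokernel are killed by a power of $U_p$. Isogenies preserve all these notions and induce isomorphisms in slope $\le h$.

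### 2.3. The Bruhat strata

Let $\mathcal F\ell$ be the adic space of $P\backslash G$, and put $x_I=Pw_I$. Near $x_I$ we use the chart $z\mapsto x_I\exp(z)$. Here $z=(z_\alpha)$, and $-\alpha$ runs over the roots of $\mathfrak u_I$. Right multiplication by $t$ multiplies $z_\alpha$ by $p^{\mathrm{ht}\,\alpha}$.

For integers $0\le a,b\le r$ put
$$Z_I(a,b)=\{|z_\alpha|\le p^{-a}\text{ for }\alpha>0,\quad |z_\alpha|<p^{-b}\text{ for }\alpha<0\}.$$
These sets are $K$-stable. The set $Z_I=Z_I(r,r)$ is closed in the polydisc $\Omega_I=x_I\mathcal K$. The following lemma is a case of the results of [BP, §3].

**Lemma 2.3.1.** *The sets $Y_j=\bigcup_{\ell(I)\le j}Z_I(0,0)$ are quasi-compact opens, stable under each $\mathbf u_{p,i}$, and $Y_d=\mathcal F\ell$.*

*Proof.* The set $Z_I(0,0)$ is the preimage under specialisation of the Bruhat cell $x_IB$, which has codimension $\ell(I)$. It remains to prove stability.

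Write a point of $Z_I(0,0)$ as $x_I\bar nn$ with $\bar n\in\bar N$ and $n\in\mathcal N$. For $u=\mathbf u_{p,i}$, its translate is $x_I(u^{-1}\bar nu)(u^{-1}nu)$, and $u^{-1}nu\in\mathcal N$. The point $x_Iu^{-1}\bar nu$ specialises into the closure of $x_I\bar B$. That closure meets $x_JB$ only if $\ell(J)\le\ell(I)$. ∎

## 3. Overconvergent automorphic sheaves

In this section we compute the derived pushforward of analytic local systems to the Kummer étale site. Let $\mathcal X$ be a toroidal compactification of level $K$ over $\mathbf C_p$. Let $\mathcal X_\infty\to\mathcal X$ be the tower of infinite level, and let $\nu:\mathcal X_{\rm prok\acute et}\to\mathcal X_{\rm k\acute et}$ be the projection of sites [DLLZ1].

Write $\mathscr O$ for the completed structure sheaf and $\mathscr O_c\subset\mathscr O$ for the closed ideal of the boundary. Then $\mathscr O_c^+/p^n$ is almost the extension by zero of $\mathscr O^+/p^n$ from the interior. Both sheaves are acyclic on log affinoid perfectoid objects [DLLZ1, LLZ]. For $Y$ Kummer étale over $\mathcal X$, let $\mathcal O_c(Y)\subset\mathcal O(Y)$ be the ideal of the reduced boundary.

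### 3.1. The torsor of frames

A *frame* is a symplectic trivialisation, up to similitude, of the standard local system tensored with $\mathscr O$. The Hodge–Tate filtration gives each frame $\sigma$ a point $\pi(\sigma)\in\mathcal F\ell$, with $\pi(\sigma k)=\pi(\sigma)k$. For the tautological frame on $\mathcal X_\infty$ this is the Hodge–Tate period map. We denote a $K$-stable subset of $\mathcal F\ell$ and the corresponding subset of $\mathcal X$ by the same letter.

The tautological frames generate a $\mathcal K$-torsor $\mathcal E=\mathcal X_\infty\times^K\mathcal K$. Over $\Omega_I$, the frames in $\mathcal E$ with $\pi(\sigma)=x_I$ form a torsor $\mathcal E_I$ under $\mathcal K\cap P_I$.

By a *$G$-module* we mean a Banach $R$-module $V$ with an analytic action of $\mathcal K_s$, for some $s<r$, which preserves a lattice $V^+$. We define $P_I$-modules and $M_I$-modules by intersecting $\mathcal K_s$ with these groups. An $M_I$-module is regarded as a $P_I$-module by inflation. Twisting $V\widehat\otimes\mathscr O_?$ by $\mathcal E$ or $\mathcal E_I$ gives a sheaf $\mathscr V_?=\mathscr V_?^+[1/p]$ on $\mathcal X$ or $\Omega_I$.

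Let $Y\to\mathcal X$ be Kummer étale, where $Y$ is a smooth affinoid with toric coordinates $T_1,\dots,T_d$ and free Hodge bundle. Extracting all roots of the $T_j$ gives a log affinoid perfectoid cover $\widetilde Y$ with group $\Gamma=\bigoplus_j\widehat{\mathbf Z}\gamma_j$. We use the following local form of the Hodge–Tate comparison ([DLLZ2]; see also [RC2, Theorem 1.1.4]).

> **(HT)** There is a frame $\sigma_0$ over $\widetilde Y$ with $\pi(\sigma_0)=x_\emptyset$ and $\gamma_j\sigma_0=\sigma_0\exp(\theta_j)$, where $\theta_1,\dots,\theta_d$ is a basis of $\mathfrak u\otimes\mathcal O(Y)$.

Indeed, over $\widetilde Y$ the sheaf $\mathcal O\mathbb C_{\log}$ is a polynomial ring on which $\Gamma$ acts by translations. One takes the horizontal frame in the graded de Rham comparison. Up to sign, the $\theta_j$ are the images of the $T_j\partial/\partial T_j$ under the Kodaira–Spencer isomorphism.

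For $y\in\mathcal F\ell(Y)$, let $\mathfrak p_y$ be the Lie algebra of its stabiliser and $\mathfrak u_y$ the nilradical.

**Lemma 3.1.1.** *The site $\mathcal X_{\rm k\acute et}$ has a basis of objects $Y$ as above that admit $\sigma\in\mathcal E(\widetilde Y)$ with*
$$y=\pi(\sigma)\in\mathcal F\ell(Y),\qquad\gamma_j\sigma=\sigma\exp(v_j),$$
*where the $v_j\in p^{r+2}\mathfrak g(\mathcal O^+(Y))$ form a basis of $\mathfrak u_y$. Over $\Omega_I$ one can take $y=x_I$. For such $Y$,*
$$R\Gamma(Y_{\rm prok\acute et},\mathscr V_?)\simeq\mathrm{Kos}\big(\mathfrak u_y,V\widehat\otimes\mathcal O_?(Y)\big).$$

*Proof.* Over $\widetilde Y\times_{\mathcal X}\mathcal X_\infty$, the torsor $\mathcal E$ has a section $\sigma_0b$ with $b\in G(\mathscr O)$. Over $\Omega_I$ we take a section of $\mathcal E_I$, so that $b\in Pw_I$.

Locally on $Y$, the element $b$ lies in one of the charts $Pw_J\exp(z)$. These charts, and $Pw_I$ itself, are open subsets of affine spaces. Functions of finite level are dense. So we find $b'$ of the same shape, defined over a finite stage $Y'$ of this tower, with $b^{-1}b'\in\mathcal G_r$.

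After extracting enough roots of the $T_j$, the space $Y'$ is finite étale over the corresponding cover of $Y$, by Abhyankar's lemma. So it has toric coordinates. The frame $\sigma=\sigma_0b'$ lies in $\mathcal E(\widetilde Y')$, and the $v_j$ are non-zero integer multiples of $\mathrm{Ad}(b')^{-1}\theta_j$. Extracting $n$-th roots multiplies them by $n$, so we can make them small. Rename $Y'$ as $Y$.

Now $R\Gamma(Y_{\rm prok\acute et},\mathscr V_?)$ is the Koszul complex of the operators $\exp(v_j)\gamma_j-1$ on $V\widehat\otimes\mathscr O_?(\widetilde Y)$. Decompose $\mathscr O_?(\widetilde Y)$ as the completed sum of its $\Gamma$-eigenspaces. The operator $\exp(v_j)-1$ is divisible by $p^2$, whereas $\zeta-1$ divides $p$ for every root of unity $\zeta\ne1$. So the non-trivial eigenspaces give contractible complexes, with uniformly bounded homotopies.

On the trivial eigenspace $V\widehat\otimes\mathcal O_?(Y)$ we have $\exp(v_j)-1=v_j\varepsilon_j$, where $\varepsilon_j$ is an invertible power series in $v_j$. This gives the formula. ∎

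### 3.2. Hecke operators

Let $Z$ be one of the sets $Y_j$ or $Z_I(a,b)$; for $P_I$-modules take $Z=Z_I$. Write $R\Gamma_Z$ for cohomology with support in $Z$, computed on any open set in which $Z$ is closed.

**Lemma 3.2.1.** *Pull-back along a refinement of the cone decomposition is an almost isomorphism on $R\Gamma_Z(\mathscr V_?^+)$.*

*Proof.* By completeness we may work modulo $p$. Locally $\mathscr V^+_?/p$ is a sum of copies of $\mathscr O_?^+/p$, and the refinement is pulled back from a subdivision of a cone.

On the perfectoid toric model, the augmented Čech complex of the subdivision is graded by rational characters. It is exact in each degree, by the usual computation for the structure sheaf and the boundary ideal of a toric variety. It remains almost exact over every log affinoid perfectoid object above the model, because perfectoid algebras are almost Tor-independent (tilt and use [BS, Lemma 3.16]). ∎

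We may therefore refine cone decompositions freely. This defines the tame Hecke operators.

Suppose that $V$ has an endomorphism $t$ with $t\circ k=(tkt^{-1})\circ t$ whenever both sides are defined. Put $K'=K\cap tKt^{-1}$. The set $Z\cap Zt^{-1}$ is open in $Zt^{-1}$ and closed in $Z$. Following [BP], define $U_p$ on $R\Gamma_Z(\mathscr V_?)$ as the composite of four steps:

1. pull back to level $K'$ along $x\mapsto xt$;
2. restrict to $Z\cap Zt^{-1}$ and apply $t$ to the coefficients;
3. enlarge the support to $Z$;
4. take the trace from level $K'$ to level $K$.

By Lemma 2.3.1, the spectral sequence of the filtration $(Y_j)$ is equivariant.

**Lemma 3.2.2.** *If $tV^+\subset p^aV^+$, then $H^*_Z(\mathscr V_?)$ has slopes $\ge a$.*

*Proof.* We have $U_p=p^aU'$, where $U'$ acts on the almost derived $p$-complete complex $R\Gamma_Z(\mathscr V^+_?)$. For $Q\in\mathcal Q_h$ with $h<a$, write $Q(U_p)=1-F$. Then $F$ is a polynomial in $U'$ with topologically nilpotent coefficients. Some power $F^n$ is integral and divisible by $p$. So $1-F^n$ is invertible, and hence so is $1-F$. ∎

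**Remark 3.2.3.** By the formula for $t$ in §2.3, the operator $U_p$ factors as
$$H^*_{Z_I(a,b)}\to H^*_{Z_I(a+1,b)}\to H^*_{Z_I(a,b+1)}\to H^*_{Z_I(a,b)}\qquad(a,b<r).$$
The outer maps are therefore isogenies, and we can pass from $Z_I(0,0)$ to $Z_I$.

In the same way one may change the polydisc defining $A^I_\kappa$. One may also pass between two levels $K_1,K_2$ with Iwahori decomposition and torus part $T(\mathbf Z_p)$: for $a\gg0$, the operators $[K_1t^aK_2]$ and $[K_2t^aK_1]$ compose to $U_p^{2a}$. These are the usual analytic continuation arguments of [BP, §§5–6].

### 3.3. A Poincaré lemma

For an $M_I$-module $V$ put $\underline V_?=\nu_*\mathscr V_?$. By Lemma 3.1.1, this is the automorphic Banach sheaf with local sections $V\widehat\otimes\mathcal O_?(Y)$. It is a sheaf of $\mathbf Q$-vector spaces, so its Kummer étale and analytic cohomologies agree.

**Proposition 3.3.1.**

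(i) *For a $P_I$-module $V$, there is a functorial quasi-isomorphism $R\nu_*\mathscr V_?\simeq\underline{\mathrm{Kos}(\mathfrak u_I,V)}_?$ over $\Omega_I$. It is equivariant on cohomology.*

(ii) *For a $G$-module $V$, the algebra $Z(\mathfrak m)$ acts functorially on $R\nu_*\mathscr V_?$ over all of $\mathcal X$. The action commutes with the Hecke and Galois actions on cohomology. Under (i), it is the action of $Z(\mathfrak m_I)\cong Z(\mathfrak m)$ on the Koszul complex.*

*Proof.* Let $\mathbb B_s$ be the image of $\mathcal G_s$ in $T\backslash G$. It is a polydisc on which $\mathcal K_s$ acts by right translation. Put
$$Q^\bullet=\varinjlim_{s\to r^-}V\widehat\otimes\,\Omega^\bullet(\mathbb B_s).$$
Integration is continuous after any shrinking of the radius. So $\mathscr V_?\to\mathscr Q_?^\bullet$ is a resolution.

*The terms are $\nu_*$-acyclic.* Take $Y$ and $y$ as in Lemma 3.1.1, and put $\Lambda=\mathfrak g(\mathbf Z_p)\otimes\mathcal O^+(Y)$. After localising on $Y$, the module $\mathfrak u_y\cap\Lambda$ is a free direct summand of $\Lambda$. Its elements have square zero, so none of them reduces to a non-zero diagonal matrix. Hence, locally,
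$$\Lambda=(\mathfrak t\cap\Lambda)\oplus\mathfrak c\oplus(\mathfrak u_y\cap\Lambda)$$
with $\mathfrak c$ free.

Exponentiating gives $\mathbb B_s\times Y\cong\mathbb B'_s\times_Y\mathcal U_s$. Here $\mathcal U_s$ is a polydisc subgroup with Lie algebra $\mathfrak u_y$, and it acts by translation on the second factor. The substitution $f(b,u)\mapsto u\cdot f(b,u)$ turns $\mathrm{Kos}(\mathfrak u_y,Q^i\widehat\otimes\mathcal O_?(Y))$ into the direct limit of the de Rham complexes of the $\mathcal U_s$ with Banach coefficients. By integration it is exact in positive degrees. Lemma 3.1.1 now gives
$$R\nu_*\mathscr V_?\simeq\nu_*\mathscr Q_?^\bullet,\qquad \nu_*\mathscr Q^i_?(Y)=\big(Q^i\widehat\otimes\mathcal O_?(Y)\big)^{\mathfrak u_y}.$$

*The action and the comparison.* The Lie algebra $\mathfrak p_y/\mathfrak u_y$ acts on these invariants. The centre of its enveloping algebra is canonically $Z(\mathfrak m)\otimes\mathcal O(Y)$. This defines the action in (ii), independently of the frame.

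Over $\Omega_I$ we have $\nu_*\mathscr Q^\bullet_?=\underline{(Q^\bullet)^{\mathfrak u_I}}_?$. Consider the maps of complexes of $M_I$-modules
$$(Q^\bullet)^{\mathfrak u_I}\to\mathrm{Kos}(\mathfrak u_I,Q^\bullet)\leftarrow\mathrm{Kos}(\mathfrak u_I,V).$$
By the two integrations above, they are quasi-isomorphisms after completed tensor product with $\mathcal O_?(Y)$. This gives the quasi-isomorphism in (i) and its compatibility with $Z(\mathfrak m)$.

*Equivariance.* These maps depend only on $\mathcal E$ and $\pi$. So they commute with the Galois action, with refinements and with tame correspondences.

At level $K'$, repeat the construction with the groups $\mathcal G_s\cap t\mathcal G_st^{-1}$, obtaining a resolution $Q'^\bullet$. The proofs above apply unchanged to the lattice $\mathfrak g(\mathbf Z_p)\cap t\mathfrak g(\mathbf Z_p)t^{-1}$. Restriction gives a map $Q^\bullet\to Q'^\bullet$ lifting the identity of $V$. Right translation by $t$ gives a second map lifting $t:V\to V$. All the constructions are functorial for these two maps and for the trace. Hence they commute with $U_p$. ∎

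**Corollary 3.3.2.** *If $V$ is an $M_I$-module with $tV^+\subset p^aV^+$, then $H^*_{Z_I}(\underline V_?)$ has slopes $\ge a$.*

*Proof.* The Koszul differential vanishes. So this cohomology is an equivariant direct summand of $H^*_{Z_I}(\mathscr V_?)$, and Lemma 3.2.2 applies. ∎

### 3.4. Higher Coleman theory

Let $W^I_\kappa$ be the module $A^I_{\kappa+\delta_I}$, with the action of $t$ multiplied by $\delta_I(t)$. Put
$$\mathbf M_{I,?}(\kappa)=R\Gamma_{Z_I}\big(\underline{W^I_\kappa}{}_{\,?}\big),$$
and write $\mathbf M^j_{I,?}(\kappa)$ for its cohomology groups.

To obtain the $\mathrm{GL}_g$-weight of this sheaf, list the $\lambda_i$ with $i\notin I$ in increasing order of $i$, then the $-\lambda_i$ with $i\in I$ in decreasing order of $i$, and add $(1,\dots,g)$. The Galois action is that of the $\mathbf Q_p$-rational automorphic sheaf, twisted by the restriction of $\kappa+\delta_I$ to the Hodge–Tate cocharacter. This is the twist stated in §1.2. For $I=\emptyset$ we recover the weight, the twist and the normalisation of $U_p$ in [DRW].

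Up to this twist and the isogenies of Remark 3.2.3, these are the locally analytic complexes of Boxer–Pilloni, for the Borel subgroup $\bar B$ and the sign $+$. The cell $x_I\bar B$ has dimension $\ell(I)$. We use two of their results [BP, §1.4 and §6].

> **(BP1)** Each rank one point of weight space has an affinoid neighbourhood over which $\mathbf M_{I,?}(\kappa)$ has a slope $\le h$ decomposition. The slope $\le h$ part is a perfect complex and commutes with base change.
>
> **(BP2)** $\mathbf M^j_{I,c}(\kappa)^{\le h}=0$ for $j>\ell(I)$.

## 4. Overconvergent cohomology groups

We first analyse the Koszul complex of $A_\kappa$, and then compare $A_\kappa$ with $D_\kappa$.

Let $M(\kappa)$ be the Verma module. Let $\mathrm{Sh}_\beta$ be the component of weight $\kappa-\beta$ of the canonical map $M(\kappa)\to M^\vee(\kappa)$. Shapovalov's formula [Hu, §5.8] states that, up to a non-zero constant,
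$$\det\mathrm{Sh}_\beta=\prod_{\alpha>0}\prod_{n\ge1}\big(\langle\kappa+\rho,\alpha^\vee\rangle-n\big)^{\mathcal P(\beta-n\alpha)},\tag{4.1}$$
where $\mathcal P$ is Kostant's partition function. In particular, if $\Delta_h(\kappa)$ is a unit, then $\mathrm{Sh}_\beta$ is bijective for $\mathrm{ht}\,\beta\le h$. Verma's theorem [Hu, §4.6] states that $M(\kappa-n\alpha)\subset M(\kappa)$ when $\langle\kappa+\rho,\alpha^\vee\rangle=n$.

### 4.1. The Koszul complex of analytic functions

The complex $\mathrm{Kos}(\mathfrak u_I,A_\kappa)$ is the completed sum of its components of weight $\kappa+\delta_I-\beta$, for $\beta\in Q^+$. We call $\mathrm{ht}\,\beta$ the *depth*. Let $E_{I,\beta}$ be the subcomplex of $\mathfrak n_I$-invariants in the component indexed by $\beta$.

**Lemma 4.1.1.** *The terms of $E_{I,\beta}$ are finite free over $R$. The complex $\mathrm{Kos}(\mathfrak u_I,A_\kappa)$ has a decreasing $t$-stable filtration $(F^a)_{a\ge0}$ by complexes of $M_I$-modules, termwise split as Banach modules, with*
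$$F^a/F^{a+1}\cong\bigoplus_{\mathrm{ht}\,\beta=a}W^I_{\kappa-\beta}\otimes_RE_{I,\beta}.$$
*Here $t$ corresponds to $p^at\otimes1$. The norm of $t$ on $F^a$ is at most $p^{\mathrm{ht}\,\delta_I-a}$.*

*Proof.* Let $V=A_\kappa\otimes\bigwedge^i\mathfrak u_I^*$. Let $V_{\ge a}$ be the closed span of its components of depth $\ge a$. Define $F^aV$ to be the set of $v$ whose $\mathcal N_I$-orbit lies in $V_{\ge a}$. It is stable under $t$ and under the differential. It is stable under $\mathcal K_{r-1}\cap M_I$ by the Iwahori decomposition, since lower triangular elements preserve $V_{\ge a}$.

Write $\mathcal N=\mathcal N'\times\mathcal N_I$, where $\mathcal N'$ is the product of the remaining root discs. Let $\epsilon:V\to V'$ be restriction to $\mathcal N'$. Then $v\mapsto(n\mapsto\epsilon(nv))$ is a graded $\mathcal N_I$-equivariant isomorphism
$$V\cong\mathcal O(\mathcal N_I)\widehat\otimes V'.$$
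It identifies $V^{\mathfrak n_I}$ with $V'$, and $F^aV$ with $\mathcal O(\mathcal N_I)\widehat\otimes V'_{\ge a}$.

Taking the component of depth $a$ gives a map $F^aV/F^{a+1}V\to V'_a$ that is equivariant for the lower triangular subgroup of $M_I$. By Frobenius reciprocity we obtain a map to the analytic induction of $V'_a$. It is bijective by the displayed isomorphism. Finally, $t$ acts in depth $a$ by $p^{a-\mathrm{ht}\,\delta_I}$. ∎

Suppose that $R$ is a field. The terms of $\mathrm{Kos}(\mathfrak u_I,M^\vee(\kappa))$ are cofree over $\mathfrak n_I$. Hence
$$H^*(E_{I,\beta})=H^*(\mathfrak v_I,M^\vee(\kappa))_{\kappa+\delta_I-\beta}.\tag{4.2}$$

**Lemma 4.1.2.** *Put $e=d-\ell(I)$.*

(i) *We have $E_{I,0}=R[-e]$. Every $E_{I,\beta}$ is homotopy equivalent to a complex of finite projective modules in degrees $[0,e]$.*

(ii) *If $\Delta_h(\kappa)\in R^\times$ and $0<\mathrm{ht}\,\beta\le h$, then $E_{I,\beta}$ is contractible.*

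(iii) *Let $R$ be a field. If $\langle\kappa,\gamma^\vee\rangle\notin\mathbf Z$ for all $\gamma\in\Psi_I$, then $H^*(\mathfrak v_I,M^\vee(\kappa))$ is one-dimensional. If this holds for all $\gamma\in\Phi^+\smallsetminus\Psi_I$, then $H^*(\mathfrak v_I,M(\kappa))$ is one-dimensional. In both cases the class has degree $e$ and weight $\kappa+\delta_I$.*

*Proof.* The weight $\delta_I$ occurs exactly once in $\bigwedge^\bullet\mathfrak v_I^*$, in degree $e$, and all other weights are lower. This gives $E_{I,0}$ and the last sentence of (iii). The rest of (i) and (ii) can be checked at the maximal ideals of $R$, so let $R$ be a field.

Use the Hochschild–Serre spectral sequence for the subalgebra $\mathfrak v_I\cap\mathfrak n$, which has codimension $e$. Over this subalgebra, $M^\vee(\kappa)$ tensored with any finite-dimensional nilpotent module has no higher cohomology. So $H^j(\mathfrak v_I,M^\vee(\kappa))=0$ for $j>e$. This proves (i).

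Similarly, $M(\kappa)$ is free over the enveloping algebra of $\mathfrak v_I\cap\bar{\mathfrak n}$, which has dimension $e$. So $H^j(\mathfrak v_I,M(\kappa))=0$ for $j<e$.

The component indexed by $\beta$ involves only weights $\kappa-\beta'$ with $\mathrm{ht}\,\beta'\le\mathrm{ht}\,\beta$. Under the hypothesis of (ii), it is therefore the same for $M(\kappa)$ and for $M^\vee(\kappa)$. So its cohomology lies in degree $e$. Its Euler characteristic is the coefficient of $x^{\delta_I-\beta}$ in
$$\frac{\prod_{\alpha\text{ root of }\mathfrak v_I}(1-x^{-\alpha})}{\prod_{\alpha>0}(1-x^{-\alpha})}=(-1)^ex^{\delta_I}.$$
This coefficient is zero for $\beta\ne0$, which proves (ii).

For (iii), let $\mathfrak v$ and $\mathfrak v'$ be the nilradicals attached to adjacent chambers, containing the roots $\gamma>0$ and $-\gamma$ respectively. Suppose that $\langle\kappa,\gamma^\vee\rangle\notin\mathbf Z$, and let $V$ be $M(\kappa)$ or $M^\vee(\kappa)$. The copy of $\mathfrak{sl}_2$ attached to $\gamma$ acts on $H^j(\mathfrak v\cap\mathfrak v',V)$. The weights are non-integral and the raising operator is locally nilpotent. So this module is a direct sum of simple Verma modules.

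Each summand has one-dimensional cohomology for either root subalgebra. Hence $H^*(\mathfrak v,V)$ and $H^*(\mathfrak v',V)$ have the same dimension. Now join $\mathfrak v_I$ to $\mathfrak n$, or to $\bar{\mathfrak n}$, by a minimal gallery. The spaces $H^*(\mathfrak n,M^\vee(\kappa))$ and $H^*(\bar{\mathfrak n},M(\kappa))$ are one-dimensional. ∎

### 4.2. The Shapovalov morphism

The group $t^{-m}Kt^m$ lies in $\mathrm{Iw}^+$, and the two groups have the same intersection with $\bar B$. So restriction to $t^{-m}Kt^m$ is an isogeny on the cohomology groups of [DRW]. Restriction to smaller loci and polydiscs is an isogeny too, and $\mathrm{ES}_\kappa$ commutes with all these maps.

We may thus conjugate by $t^m$ and work at level $K$. The module $D_\kappa$ becomes the dual of a Banach space of locally analytic functions, of fixed radius, on $K\cap\bar N$. It contains $M(\kappa)$ as the distributions supported at $1$.

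Let $\mathbf 1\in A_\kappa$ be the function equal to $1$ on $\mathcal N$. Define
$$\mathrm{Sh}:D_\kappa\to A_\kappa,\qquad\mu\mapsto\int_{K\cap\bar N}y\cdot\mathbf 1\;d\mu(y).$$
This map commutes with $K$ and $t$. Restricting $\mu$ to the polynomials of each weight defines its *moments* $\mu_\beta\in M(\kappa)_{\kappa-\beta}$. They determine $\mu$, because polynomials are dense. Each coefficient of $y\cdot\mathbf 1$ is a homogeneous polynomial in $y$, so the component of $\mathrm{Sh}(\mu)$ of weight $\kappa-\beta$ is $\mathrm{Sh}_\beta(\mu_\beta)$.

The groups $H^*_?(X,V)$ are computed by Borel–Serre complexes $C^\bullet_?(V)$, whose terms are finite powers of $V$ [AS, Ha]. The operator $U_p$ lifts to an endomorphism given by matrices over $\mathbf Z[KtK]$ that do not depend on $V$. We put $\mathbf H^*_?(V)=H^*(C_?^\bullet(V)\widehat\otimes\mathbf C_p)$.

For $V=D_\kappa$ or $A_\kappa$, slope decompositions exist locally on weight space. The modules $C^i_?(V)^{\le h}$ are finite projective and commute with base change.

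**Definition 4.2.1.** The weight $(R,\kappa)$ is *adapted to $h$* if it factors through an affinoid open of weight space over which two conditions hold. The complexes $C^\bullet_?(D_\kappa)$ and $C^\bullet_?(A_\kappa)$ have slope $\le h$ decompositions. For $\mathrm{ht}\,\beta\le h$, each $\mathbf M_{I,?}(\kappa-\beta)$ has a slope $\le h-\mathrm{ht}\,\beta$ decomposition as in (BP1).

**Lemma 4.2.2.** *Let $V_1\to V_2\to V_3$ be a complex of Banach spaces over a finite extension of $\mathbf Q_p$. Suppose that they carry compatible actions of $K$ and $t$, with $K$ acting by isometries and $t$ compact. If the complex is exact on the parts where $t$ has slope $\le h$, then $C^i_?(V_\bullet)^{\le h}$ is exact.*

*Proof.* Let $V'$ be the kernel and $V''$ the closure of the image. On $V'/V''$, the compact operator $t$ has spectral radius $<p^{-h}$. The matrix of $U_p^a$ has entries in $\mathbf Z[Kt^aK]$, so $\|U_p^a\|\le\|t^a\|$ on $C^i_?(V'/V'')$. Hence $C^i_?(V')^{\le h}=C^i_?(V'')^{\le h}$.

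The slope projector is continuous. So the image of $C_?^i(V_1)^{\le h}$ is dense in this finite-dimensional space, and is therefore all of it. ∎

**Proposition 4.2.3.** *Let $(R,\kappa)$ be adapted to $h$, and let $\phi:C^\bullet_?(D_\kappa)^{\le h}\to C_?^\bullet(A_\kappa)^{\le h}$ be induced by $\mathrm{Sh}$. There is a map of complexes $\psi$ in the opposite direction such that $\phi\psi$ and $\psi\phi$ are both multiplication by $\Delta_h(\kappa)$.*

*Proof.* By base change we may assume that $R$ is the ring of a connected affinoid open of weight space. At a maximal ideal not containing $\Delta_h(\kappa)$, the map $\phi$ is bijective by (4.1) and Lemma 4.2.2. So $\phi^{-1}$ exists over $R[1/\Delta_h(\kappa)]$. As $R$ is normal, it suffices to show that $\psi=\Delta_h(\kappa)\phi^{-1}$ is integral at each height one prime $\mathfrak p$ containing a factor $\varpi=\langle\kappa+\rho,\alpha^\vee\rangle-n$.

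The derivative of the weight is an étale map to affine space. So $\varpi$ is a uniformiser of $R_{\mathfrak p}$, and all other linear factors in (4.1) are units there. Thus $\det\mathrm{Sh}_\beta$ has valuation $\mathcal P(\beta-n\alpha)$. By Verma's theorem, the corank of $\mathrm{Sh}_\beta$ modulo $\varpi$ is at least $\mathcal P(\beta-n\alpha)$. So every elementary divisor of $\mathrm{Sh}_\beta$ is $1$ or $\varpi$, as in Jantzen's filtration.

Now let $v\in C^i_?(D_\kappa)^{\le h}$, and suppose that $\phi(v)$ is divisible by $\varpi^2$ at $\mathfrak p$. Then all moments of $v$ vanish modulo $\mathfrak p$. So $v$ vanishes at every closed point of $\operatorname{Spec}R/\mathfrak p$, and hence $v\in\mathfrak p\,C^i_?(D_\kappa)^{\le h}$. Therefore no elementary divisor of $\phi$ at $\mathfrak p$ is divisible by $\varpi^2$, and $\varpi\phi^{-1}$ is integral. ∎

## 5. The overconvergent Eichler–Shimura filtration

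We now combine the two preceding sections. Write $\mathscr A_{\kappa,?}$ for the sheaf attached to $A_\kappa$.

### 5.1. A filtration at all weights

The module $A_\kappa^+/p^n$ is a union of finite $K$-modules. Apply the primitive comparison theorem [DLLZ1, Theorem 6.2.1] to these, or its version with compact support [LLZ]. Passing to the union, and then to the derived limit over $n$, gives an equivariant isomorphism
$$\mathbf H^*_?(A_\kappa)\cong H^*(\mathcal X_{\rm prok\acute et},\mathscr A_{\kappa,?}).\tag{5.1}$$

By Proposition 3.3.1 and Lemma 4.1.1, the complex $R\Gamma_{Z_I}(\mathscr A_{\kappa,?})$ is filtered by the complexes $R\Gamma_{Z_I}(\underline{F^a}_?)$. The graded pieces are
$$\bigoplus_{\mathrm{ht}\,\beta=a}\mathbf M_{I,?}(\kappa-\beta)\otimes_RE_{I,\beta},\tag{5.2}$$
on which $U_p$ acts as $p^aU_p\otimes1$. By Corollary 3.3.2, the $a$-th step of the filtration has slopes $\ge a-\mathrm{ht}\,\delta_I$. The next lemma removes this loss in the bound; compare [BP, §1.3].

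**Lemma 5.1.1.** *The groups $\mathbf M^j_{I,?}(\kappa-\beta)$ have slopes $\ge0$ for all $\beta\in Q^+$.*

*Proof.* By Corollary 3.3.2, they all have slopes $\ge-c$ with $c=\mathrm{ht}\,\delta_I$. Suppose that this bound holds for some integer $c\ge1$.

The pieces (5.2) with $a\ge1$ then have slopes $\ge1-c$, and so do all sufficiently deep steps of the filtration. Hence $H^*_{Z_I}(\underline{F^1}_?)$ has slopes $\ge1-c$. By Lemma 3.2.2, $H^*_{Z_I}(\mathscr A_{\kappa,?})$ has slopes $\ge0$. The piece with $a=0$ is a shift of $\mathbf M_{I,?}(\kappa)$, so it has slopes $\ge1-c$ by the long exact sequence.

The same argument applies to each $\kappa-\beta$. We conclude by descending induction on $c$. ∎

**Theorem 5.1.2.** *Let $(R,\kappa)$ be any weight adapted to $h$. There are spectral sequences*
$$E_1^{a,b}=\bigoplus_{\ell(I)=a}H^{a+b}_{Z_I}(\mathscr A_{\kappa,?})^{\le h}\ \Longrightarrow\ \mathbf H_?^{a+b}(A_\kappa)^{\le h},$$
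$$E_1^{a,b}=\bigoplus_{\mathrm{ht}\,\beta=a\le h}H^{a+b}\big(\mathbf M_{I,?}(\kappa-\beta)\otimes_RE_{I,\beta}\big)^{\le h-a}\ \Longrightarrow\ H^{a+b}_{Z_I}(\mathscr A_{\kappa,?})^{\le h}.$$
*They are $Z(\mathfrak m)$-linear and equivariant, with the operators at $p$ rescaled as in (5.2). The composite of their edge maps is a morphism*
$$\mathrm{ES}^A_?:\mathbf H^d_?(A_\kappa)^{\le h}\to\mathbf M^0_{\emptyset,?}(\kappa)^{\le h}.$$
*The morphism $\mathrm{ES}^A_c$ is surjective, and $\mathbf H^i_c(A_\kappa)^{\le h}=0$ for $i>d$.*

*Proof.* By Lemma 5.1.1, the steps of the filtration with $a>h$ have slopes $>h$. The finitely many remaining pieces have slope decompositions, by Definition 4.2.1. This gives the slope decomposition of $H^*_{Z_I}(\mathscr A_{\kappa,?})$ and the second spectral sequence. The first is that of the filtration $(Y_j)$, combined with (5.1) and Remark 3.2.3.

Let $?=c$. By (BP2) and Lemma 4.1.2(i), all $E_1$-terms vanish in total degree greater than $\ell(I)+(d-\ell(I))=d$. This gives the vanishing. It also shows that both edge maps are surjective in degree $d$. ∎

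### 5.2. Proofs of the main theorems

**Lemma 5.2.1.** *In slope $\le h$, the morphisms of [DRW] are $\mathrm{ES}^A_?\circ\mathrm{Sh}$, up to an equivariant identification of the targets.*

*Proof.* The morphism of [DRW, §5.2] is induced by a map of sheaves $\eta_\kappa$. This is followed by the Leray edge map for $\nu$ and by the identification of $R^d\nu_*\widehat{\underline\omega}^\kappa$ with $\underline\omega^{\kappa+g+1}(-d)$. The map $\eta_\kappa$ sends $\mu$ to the function
$$\gamma'\mapsto\int e^{\rm hst}_\kappa\big({}^{\mathtt t}\gamma'(\gamma+z\upsilon)\big)\,d\mu(\gamma,\upsilon).$$
Here $\gamma$ and $\upsilon$ are the two left blocks of $y\in\bar N$. Our function $\mathbf 1$ is $e_\kappa^{\rm hst}$ evaluated on the upper left block. So the integral equals $\mathrm{Sh}(\mu)(n\exp z)$, where $n\in\mathcal N_\emptyset$ has upper left block ${}^{\mathtt t}\gamma'$.

Translation by $\exp z$ passes from the tautological frame to a frame in $\mathcal E_\emptyset$. So $\eta_\kappa$ is $\mathrm{Sh}$ followed by the map induced by the restriction $A_\kappa\to A^\emptyset_\kappa$, which is a morphism of $P$-modules. By the functoriality in Proposition 3.3.1, this restriction followed by the Leray edge map corresponds to
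$$\mathrm{Kos}(\mathfrak u,A_\kappa)\to A^\emptyset_\kappa\otimes\textstyle\bigwedge^d\mathfrak u^*[-d].$$
This is the projection onto $F^0/F^1$. ∎

*Proof of Theorem 1.1.1.* Let $f$ be a cusp form of slope $\le h$. By Theorem 5.1.2, $f=\mathrm{ES}^A_c(x)$ for some $x$. Proposition 4.2.3 and Lemma 5.2.1 give $\Delta_h(\kappa)f=\mathrm{ES}^{\rm cusp}_\kappa(\psi x)$. For $i>d$, multiplication by $\Delta_h(\kappa)$ on $\mathbf H^i_c(D_\kappa)^{\le h}$ factors through $\mathbf H_c^i(A_\kappa)^{\le h}=0$. ∎

*Proof of Theorem 1.2.1.* By Proposition 4.2.3, $\mathrm{Sh}$ is an isomorphism in slope $\le h$. By Lemma 4.1.2, only $\beta=0$ contributes to the second spectral sequence of Theorem 5.1.2. Thus
$$H^n_{Z_I}(\mathscr A_{\kappa,?})^{\le h}\cong\mathbf M^{n-d+\ell(I)}_{I,?}(\kappa)^{\le h}.$$
Together with Lemma 5.2.1, this proves (i).

The algebra $Z(\mathfrak m)$ acts on $W^I_\kappa$ through a character $\chi_I(\kappa)$. Write $\rho(\mathfrak a)$ for half the sum of the roots of $\mathfrak a$. Since $\delta_I+\rho(\mathfrak n_I)=\rho-\rho(\mathfrak u_I)$, the Harish-Chandra parameter of $\chi_I(\kappa)$ is
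$$w_I(\kappa+\rho)-\rho(\mathfrak u)\pmod{W_M}.\tag{5.3}$$

Suppose that $\chi_I(\kappa)$ and $\chi_J(\kappa)$ agree at a point of $\operatorname{Spec}R$, with $I\ne J$. Then $\kappa+\rho$ has a non-trivial stabiliser in $W$ at that point. If $J=\emptyset$, this stabiliser is not contained in $W_M$. Stabilisers are generated by reflections. So the hypothesis of (ii) excludes the case $J=\emptyset$, and that of (iii) excludes all cases.

In case (iii), the kernels of the $\chi_I(\kappa)$ in $Z(\mathfrak m)\otimes R$ are therefore pairwise comaximal. The spectral sequence degenerates, and the Chinese remainder theorem splits the abutment into its $\chi_I(\kappa)$-eigenspaces. In case (ii), the same argument splits off the term $I=\emptyset$. The splittings are equivariant by Proposition 3.3.1(ii). ∎

## 6. The morphism along the exceptional hyperplanes

In this section we prove Theorem 1.3.1. All cohomology is taken in slope $\le h$ for the weight $\kappa$, and in slope $\le h'$ for $\kappa'$. Note that $\kappa+\rho$ is regular, that $\kappa'+\rho=s_\alpha(\kappa+\rho)$, and that $\Delta_{h'}(\kappa')\ne0$.

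*Proof of Theorem 1.3.1.* **Step 1: an exact sequence.** By Verma's theorem and (4.1), $M(\kappa')$ is simple and is the kernel of $M(\kappa)\to M^\vee(\kappa)$. Together with the dual statement, this gives an exact sequence
$$0\to M(\kappa')\to M(\kappa)\to M^\vee(\kappa)\to M^\vee(\kappa')\to0.\tag{6.1}$$
The outer maps come from invariant differential operators with polynomial coefficients. So (6.1) extends to a complex of $K$-modules
$$0\to D_{\kappa'}\to D_\kappa\xrightarrow{\mathrm{Sh}}A_\kappa\xrightarrow{\Theta}A_{\kappa'}\to0.$$
It commutes with $t$ once $t$ is multiplied by $p^{n\,\mathrm{ht}\,\alpha}$ on the outer terms. By Lemma 4.2.2, it becomes exact after applying $C^\bullet_c(-)^{\le h}$.

The modules $D_{\kappa'}$ and $A_\kappa$ have no compactly supported cohomology above degree $d$, by Theorems 1.1.1 and 5.1.2. Splitting the sequence into two short exact sequences, we obtain an exact sequence
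$$\mathbf H^d_c(D_\kappa)\xrightarrow{\mathrm{Sh}}\mathbf H^d_c(A_\kappa)\xrightarrow{\Theta}\mathbf H^d_c(A_{\kappa'})\to\mathbf H_c^{d+1}(D_\kappa)\to0.\tag{6.2}$$
The map $\Theta$ is $Z(\mathfrak m)$-linear by Proposition 3.3.1(ii).

**Step 2: proof of (i).** Put $\chi=\chi_\emptyset(\kappa)$. We claim that $\mathrm{ES}^A_c$ is the projection onto the generalised $\chi$-eigenspace. By Theorem 5.1.2, it suffices to prove the following: if $E_{J,\beta}$ is not acyclic and $\chi_J(\kappa-\beta)=\chi$, then $J=\emptyset$ and $\beta=0$.

By (4.2) and the Casselman–Osborne theorem [CO], the weight $\kappa+\rho-\beta$ lies in $W(\kappa+\rho)$. The integral Weyl group of $\kappa$ is $\{1,s_\alpha\}$ [Hu, §3.4]. So $\beta$ is $0$ or $n\alpha$.

If $\beta=0$, then $J=\emptyset$ by (5.3). If $\beta=n\alpha$, then (5.3) gives $w_Js_\alpha\in W_M$. So $J=I(\alpha)$ and $\mathfrak u_J=s_\alpha\mathfrak u$. The roots of $\mathfrak u$ are negative, so $\alpha\notin\Psi_J$. By Lemma 4.1.2(iii), $E_{J,n\alpha}$ is then acyclic. This proves the claim.

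By (6.2), the cokernel of $\mathrm{ES}_\kappa^{\rm cusp}$ is therefore the kernel of $\mathbf H^d_c(A_{\kappa'})_\chi\to\mathbf H^{d+1}_c(D_\kappa)$. Since $\chi=\chi_I(\kappa')$, Theorem 1.2.1(iii) identifies the source with $\mathbf M_{I,c}^{\ell(I)}(\kappa')$. This proves (i).

**Step 3: proof of (ii).** Choose $J$ with $\alpha\in\Psi_J$. If $\alpha$ corresponds to $\lambda_i-\lambda_j$, take $J=\{j\}$; otherwise take $J=\emptyset$. We show that the image of $\Theta$ contains the summand indexed by $J$.

Put $e=d-\ell(J)$. By Lemma 4.1.2(iii), both $M(\kappa)$ and $M(\kappa')$ have $\mathfrak v_J$-cohomology only in degree $e$. By (6.1), $\Theta$ is therefore surjective on $H^e(\mathfrak v_J,-)$. So the map from $E_{J,n\alpha}$ for $\kappa$ to $E_{J,0}$ for $\kappa'$ has a section.

The map $\Theta$ shifts the filtration $F^\bullet$ by $n\,\mathrm{ht}\,\alpha$, and no graded piece has cohomology in degree $d+1$. It follows that
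$$H^d_{Z_J}(\mathscr A_{\kappa,c})\to H^d_{Z_J}(\mathscr A_{\kappa',c})$$
is surjective.

For both weights, consider the maps $H^d_{Z_J}\to H^d_{Y_{\ell(J)}}\leftarrow H^d_{\mathcal F\ell}$. For $\kappa$, the right-hand map is surjective, again by the vanishing in degree $d+1$. For $\kappa'$, both maps are bijective on $\chi_J(\kappa')$-eigenspaces. Hence the image of $\Theta$ contains $\mathbf M_{J,c}^{\ell(J)}(\kappa')$.

This summand is non-zero at $\mathfrak q$, so $\Theta$ is non-zero at $\mathfrak q$. It is defined on étale cohomology before extending scalars to $\mathbf C_p$, and it commutes with $\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$ and the tame Hecke operators. Its target $H^d_c(X,A_{\kappa'})_{\mathfrak q}\cong H^d_c(X,D_{\kappa'})_{\mathfrak q}$ is irreducible by hypothesis. So $\Theta$ is surjective at $\mathfrak q$, and (6.2) gives $\mathbf H_c^{d+1}(D_\kappa)_{\mathfrak q}=0$. By (i), the cokernel of $\mathrm{ES}_\kappa^{\rm cusp}$ at $\mathfrak q$ is $\mathbf M_{I,c}^{\ell(I)}(\kappa')_{\mathfrak q}\ne0$. ∎
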